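\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{result}[proposition]{Result}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\KO}{K_\Omega}
\newcommand{\kO}{k_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Dini conditions along chords]{Dini conditions along chords, visibility,\\ and the Wolff--Denjoy property}
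\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bharali and Zimmer proved that Goldilocks domains have the visibility property. We show that their integral condition need only be imposed along one chord at a time. For bounded convex domains in $\Cb^2$, with no assumption on the boundary, conditions of this kind are also necessary: explicit Euclidean integral tests characterize weak visibility and the Wolff--Denjoy property. The two tests differ, and this disproves a conjecture of Bracci and \"Okten. For convex domains with $C^{1,\alpha}$ boundary in $\Cb^2$, the first test also characterizes visibility. We show that visibility and weak visibility are different properties if either the regularity or the restriction on the dimension is dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\Cb^d$ be a bounded domain. Write $\KO$ for its Kobayashi distance, $\kO$ for its Kobayashi--Royden metric, and $\delta$ for the Euclidean distance to $\partial\Om$. For $\lambda\geq1$ and $\kappa\geq0$, a \emph{$(\lambda,\kappa)$-almost-geodesic} is an absolutely continuous curve $\sigma$ in $\Om$ such that
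\[
\kO(\sigma;\sigma')\leq\lambda\ \text{ a.e.}\qquad\text{and}\qquad \KO(\sigma(s),\sigma(t))\geq |s-t|/\lambda-\kappa .
\]
We call $\Om$ a \emph{visibility domain} if, for all $\lambda$, $\kappa$ and $c>0$, some compact subset of $\Om$ meets every $(\lambda,\kappa)$-almost-geodesic of Euclidean diameter at least $c$. Since $\cOm$ is compact, this is equivalent to the usual definition by pairs of boundary points. If the property holds for $\lambda=1$, then $\Om$ is a \emph{weak visibility domain}. For convex domains, weak visibility is the same as visibility for geodesics \cite{BNT,CMS}. Our starting point is the following theorem, in which
\[
M_\Om(r):=\sup\{\norm{v}:\delta(z)\leq r,\ \kO(z;v)\leq1\}.
\]

\begin{result}[Bharali--Zimmer, {\cite[Theorem~1.4]{BZ1}}]\label{res:BZ}
Suppose that $\int_0^1M_\Om(r)\,dr/r<\infty$ and that $\KO(o,\cdot)\leq C+\alpha\log(1/\delta)$ for some $o\in\Om$ and $C,\alpha>0$. Then $\Om$ is a visibility domain.
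\end{result}

Such domains are called \emph{Goldilocks domains}. Bharali and Maitra \cite{BM} admitted other growth rates for $\KO$. The hypotheses were then localized in \cite{CMS,BZ2}, and it suffices that they hold near each boundary point outside a totally disconnected set. All of these criteria take a supremum over an open part of the boundary before integrating in $r$. We shall integrate first.

\begin{definition}
A \emph{system of caps} on $\Om$ assigns to each $r>0$ a family of subsets of $\cOm$, the \emph{$r$-caps}, which increases with $r$ and is closed under taking subsets. For distinct $p,q\in\cOm$, put $u=(q-p)/\norm{q-p}$ and
\[
M_{p,q}(r):=\sup\big\{|\ip vu| : z\in\Om,\ \kO(z;v)\leq1,\ \{p,q,z\}\text{ is an $r$-cap}\big\},
\]
with $\sup\emptyset=0$. The \emph{uniform} and \emph{pointwise chord conditions} are
\begin{gather}
\lim_{\eps\to0}\ \sup_{\norm{p-q}\geq c}\ \int_0^\eps M_{p,q}(r)\,\frac{dr}r=0\quad\text{for every }c>0,\tag{U}\label{U}\\
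\int_0^1M_{p,q}(r)\,\frac{dr}{r}<\infty\quad\text{for all }p\neq q.\tag{P}\label{P}
\end{gather}
\end{definition}

Each $M_{p,q}$ is bounded and nondecreasing, so \eqref{U} implies \eqref{P}.

\subsection{Visibility in arbitrary domains}
A \emph{gauge} on $\Om$ is a continuous function $\varrho:\Om\to(0,\infty)$ that tends to $0$ at $\partial\Om$ and satisfies $\KO(o,\cdot)\leq C+\alpha\log(1/\varrho)$ for some $o\in\Om$ and $C,\alpha>0$. Every bounded domain has one, for instance $\min\{\delta,e^{-\KO(o,\cdot)}\}$. Let $d_\varrho$ be the path distance of the metric $\varrho\,\kO$. A subset of $\Om$ is an \emph{intrinsic $r$-cap} if $\varrho\leq r$ on it and its $d_\varrho$-diameter is at most $r$.

\begin{theorem}[see Section~\ref{sec:general}]\label{thm:general}
Let $\Om\subset\Cb^d$ be a bounded domain with a gauge. Suppose that each boundary point outside a totally disconnected set has a neighborhood $V$ such that the intrinsic caps contained in $V$ satisfy \eqref{U}. Then $\Om$ is a visibility domain.
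\end{theorem}

This contains Result~\ref{res:BZ}, the criterion of \cite{BM}, and that of \cite{BZ2} for bounded domains. It is strictly stronger, even for smoothly bounded convex domains; see Section~\ref{sec:examples}.

\subsection{Visibility in convex domains}
Nikolov \cite{N}, extending work with Sarkar \cite{NS}, recently proved that bounded $\Cb$-strictly convex domains are weak visibility domains. The remaining convex domains have complex tangential segments in their boundaries, and both behaviors occur among them \cite{BNT}. For $C^{1,\alpha}$ boundaries in $\Cb^2$, \"Okten \cite{O} showed that the failure of weak visibility forces such a segment to consist of non-Goldilocks points, and he obtained partial converses. The problem of a sharp Euclidean characterization is discussed in \cite[Section~3]{BO2}. We solve it in $\Cb^2$.

Let $\Om$ be convex. A subset of $\cOm$ is an \emph{affine $r$-cap} if it lies within distance $r$ of a complex affine hyperplane disjoint from $\Om$. For distinct $p,q\in\cOm$, let $L$ be the complex line through them, let $u$ be as above, and set
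\[
W_{p,q}(r):=\max\{\Imag\ip{Z-p}{u}:Z\in\cOm,\ \dist(Z,L)\leq r\},\qquad \eta_{p,q}:=\max_{L\cap\cOm}\delta .
\]
Thus $W_{p,q}(r)$ measures how far $\cOm$ extends from the chord $[p,q]$ in the direction $iu$, within distance $r$ of $L$. Consider the purely Euclidean conditions
\begin{gather}
\lim_{\eps\to0}\ \sup_{\norm{p-q}\geq c,\ \eta_{p,q}\leq\eps}\ \int_{\eta_{p,q}}^\eps W_{p,q}(r)\,\frac{dr}r=0\quad\text{for every }c>0,\tag{U$'$}\label{U'}\\
\int_0^1W_{p,q}(r)\,\frac{dr}r<\infty\quad\text{whenever }L\cap\Om=\emptyset.\tag{P$'$}\label{P'}
\end{gather}

\begin{theorem}[see Sections~\ref{sec:convex} and~\ref{sec:nec}]\label{thm:vis}
Let $\Om\subset\Cb^d$ be a bounded convex domain, equipped with its affine caps.
\begin{enumerate}
\item If \eqref{U} holds, then $\Om$ is a weak visibility domain. If moreover $\partial\Om$ is $C^{1,\alpha}$ for some $\alpha\in(0,1]$, then $\Om$ is a visibility domain.
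\item If $\Om$ is a weak visibility domain, then \eqref{U'} holds.
\item If $d=2$, then \eqref{U'} implies \eqref{U}.
\end{enumerate}
Hence, for $d=2$, weak visibility is equivalent to each of \eqref{U} and \eqref{U'}. If also $\partial\Om$ is $C^{1,\alpha}$, these properties are equivalent to visibility.
\end{theorem}

\subsection{Wolff--Denjoy theorems}
A bounded convex domain has the \emph{Wolff--Denjoy property} if the iterates of each holomorphic self-map without fixed points converge locally uniformly to a boundary point. This holds for strictly convex domains \cite{Bu,AR}, and it follows from weak visibility \cite{BM,BZ2}. Bracci and \"Okten \cite{BO1} showed that it can fail for smoothly bounded convex domains with no analytic discs in the boundary. They conjectured that, for bounded convex domains, it is equivalent to visibility for geodesics; see also \cite[Section~4]{BO2}. The right condition turns out to be the pointwise one.

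\begin{theorem}[see Sections~\ref{sec:WD} and~\ref{sec:nec}]\label{thm:WD}
Let $\Om\subset\Cb^d$ be a bounded convex domain, equipped with its affine caps.
\begin{enumerate}
\item Suppose \eqref{P} holds. If $f:\Om\to\Om$ is $1$-Lipschitz for $\KO$ and has no fixed point, then its iterates converge locally uniformly to a boundary point. Also, every $(1,\kappa)$-almost-geodesic $[0,\infty)\to\Om$ has a limit.
\item If $\Om$ has the Wolff--Denjoy property, then \eqref{P'} holds.
\item If $d=2$, then \eqref{P'} implies \eqref{P}.
\end{enumerate}
Hence, for $d=2$, the Wolff--Denjoy property is equivalent to each of \eqref{P} and \eqref{P'}.
\end{theorem}

The following consequence disproves the conjecture and answers \cite[Question~3.10]{BO2}.

\begin{corollary}[see Section~\ref{sec:examples}]\label{cor:conj}
There is a bounded convex domain in $\Cb^2$ with $C^\infty$ boundary that has the Wolff--Denjoy property, and in which every geodesic ray has a limit, but which is not a weak visibility domain.
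\end{corollary}

\subsection{The limits of the characterization}
For $d\geq3$ we obtain sufficient conditions and necessary conditions, but not a characterization. The last assertion of Theorem~\ref{thm:vis} in fact needs both of its hypotheses, whatever condition is put in place of \eqref{U}.

\begin{theorem}[see Section~\ref{sec:weak}]\label{thm:weak}
There are bounded convex weak visibility domains that are not visibility domains, of each of the following kinds:
\begin{enumerate}
\item in $\Cb^2$, and $\Cb$-strictly convex;
\item in $\Cb^3$, with $C^{1,1}$ boundary.
\end{enumerate}
\end{theorem}

Whether the two notions of visibility coincide is recorded as an open question in \cite[Section~3]{BO2}.

\subsection{Basic notations}
We write $\Delta$ for the unit disc, $\Hb=\{\Real\zeta>0\}$, and $B_r(z)$ for a Euclidean ball. We normalize so that $K_\Delta(0,s)=\operatorname{artanh}s$; then $K_{\Hb}(1,e^{2t})=|t|$. Diameters are Euclidean unless stated otherwise. The letter $C$ denotes a constant that may change from line to line.

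\section{Examples and corollaries}\label{sec:examples}

\subsection{Earlier criteria}
For a Goldilocks domain, $\delta$ is a gauge and $M_{p,q}\leq M_\Om$. So Theorem~\ref{thm:general} contains Result~\ref{res:BZ}. Now take $\varrho=\min\{\delta,e^{-\KO(o,\cdot)}\}$. Near a local Goldilocks point in the sense of \cite{BZ2}, we have $\delta\leq C\varrho^\gamma$ for some $\gamma>0$, and the local form of \eqref{U} follows in the same way. The hypotheses of \cite{BM} are $\KO(o,\cdot)\leq f(1/\delta)$, with $f$ of class $C^1$ and strictly increasing to $\infty$, and $\int_0M_\Om(r)f'(1/r)r^{-2}\,dr<\infty$. They give \eqref{U} for $\varrho=e^{-f(1/\delta)}$ by a change of variable.

Suppose $\Om$ is \emph{$\Cb$-strictly convex}, that is, $\Om$ is convex and each complex line disjoint from $\Om$ meets $\partial\Om$ at most once. By compactness, the diameters of the affine $r$-caps tend to $0$ with $r$. So \eqref{U} holds trivially, and Theorem~\ref{thm:vis} contains \cite[Theorem~2]{N}.

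\subsection{Model domains}
Let $\Psi$ be convex and strictly increasing on $[0,\infty)$, with $\Psi(0)=0$. Suppose a bounded convex domain agrees near $0$ with $\{\Real w>\Psi(|\Imag z|)\}\subset\Cb^2$. A short chord $[p,q]$ of the real $z$-axis has $W_{p,q}(r)\geq\Psi^{-1}(r)$ for small $r$. Hence, if $\int_0\Psi^{-1}(r)\,dr/r=\infty$, then both weak visibility and the Wolff--Denjoy property fail. The failure of weak visibility in these models was known when $\Psi(x)=o(e^{-c/x})$; see \cite{BNT} and \cite[Section~5]{O}.

\subsection{A family of smooth domains}
Fix $\tau_n\in(0,1]$ for $n\geq2$. Put $I_n=[2^{-n},2^{-n}+4^{-n}]$ and $\eps_n=\exp(-4^n\tau_n)$. Let $\chi$ be smooth and supported in $(0,1)$, with $0\leq\chi\leq1$ and $\chi=1$ on $[\frac13,\frac23]$. Define $g$ by $g(0)=g'(0)=0$ and
\[
g''(y)=e^{-1/\sqrt{|y|}}\Big(1-\sum_n(1-\eps_n)\chi\big(4^n(y-2^{-n})\big)\Big).
\]
The derivatives of the last factor grow only like powers of $1/|y|$, so $g$ is smooth. Let $\vartheta\geq0$ be smooth and convex, vanishing exactly on $(-\infty,1]$. For $Z=(z,w)\in\Cb^2$ put
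\[
Q(Z)=g(\Imag z)+\vartheta(\norm Z^2)-\Real w,\qquad \Om=\{Q<0\}.
\]
This is a bounded convex domain with $C^\infty$ boundary.

\begin{proposition}\label{prop:family}
The affine caps of $\Om$ always satisfy \eqref{P}. They satisfy \eqref{U} if and only if $\tau_n\to0$. If $\tau_n=1/n$, then no point of $[-\frac12,\frac12]\times\{0\}$ is a local Goldilocks point.
\end{proposition}

Taking $\tau_n=1$ proves Corollary~\ref{cor:conj}. Taking $\tau_n=1/n$ gives a visibility domain with a complex tangential segment of non-Goldilocks points, to which Theorem~\ref{thm:general} applies (see Section~\ref{sec:convex}).

\begin{proof}
Let $r$ be small, let $\{p,q,Z\}$ be an $r$-cap, and let $\kO(Z;v)\leq1$. By \eqref{eq:double} below, $p$ and the disc $Z+\frac12\Delta v$ lie in a convex $2r$-cap. On that cap $-Cr\leq Q\leq0$, so the second differences of each convex summand of $Q$ are at most $Cr$.

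Let $y_0$ and $y$ be the values of $\Imag z$ at $p$ and at another point of this cap. Put $s=|y-y_0|$, and let $J$ be the middle half of the interval between $y_0$ and $y$. Then $s\int_Jg''\leq Cr$. If the $I_n$ cover at most half of $J$, this gives $s^2e^{-4/\sqrt s}\leq Cr$, so $s\leq C(\log r)^{-2}$. Otherwise $J$ meets just one $I_n$, because the gap between $I_{n+1}$ and $I_n$ is longer than $\sum_{j\geq n}|I_j|$. In that case $s\leq4^{1-n}$ and $s^2\eps_n'\leq Cr$, where $\eps_n'=\eps_n\exp(-2^{n/2})$. Moreover $n$ belongs to
\[
N(p)=\{n:\dist(y_0,I_n)\leq4^{1-n}\},
\]
a set of uniformly bounded cardinality. These estimates bound $|v_1|$.

Convexity of $Q$ gives $|\partial Q_Z(v)|\leq Cr$. If $\vartheta'(\norm Z^2)|w|\leq\frac14$, then $|\partial Q/\partial w|\geq\frac14$ at $Z$, so $|v_2|\leq C(|v_1|+r)$. Otherwise $\vartheta'(\norm Z^2)$ is bounded below, and the second difference of $\vartheta(\norm\cdot^2)$ gives $\norm v^2\leq Cr$. Therefore
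\[
M_{p,q}(r)\leq \frac{C}{(\log r)^2}+C\sum_{n\in N(p)}m_n(r),\qquad m_n(r):=\min\Big\{4^{-n},\sqrt{r/\eps_n'}\Big\}.
\]
Since $\int_0^1m_n(r)\,dr/r\leq4^{-n}\big(2+\log(16^n/\eps_n')\big)=\tau_n+o(1)$, we obtain \eqref{P}, and also \eqref{U} when $\tau_n\to0$.

For the converse, let $n$ be large and let $y_n$ be the midpoint of $I_n$. The complex line $w=g(y_n)-ig'(y_n)(z-iy_n)$ is disjoint from $\Om$. On the part of this line where $|\Real z|\leq\frac34$, we have $Q=0$ if $\Imag z=y_n$, and $Q\leq\eps_n$ if $|\Imag z-y_n|\leq4^{-n}/6$. Translating by $(0,2\eps_n)$ yields discs in $\Om$ of radius $4^{-n}/6$, parallel to the line and within $2\eps_n$ of it. Let $p,q$ be the points of the line with $z=\pm\frac12+iy_n$. Then $M_{p,q}(r)\geq4^{-n}/6$ for $r\geq2\eps_n$. So for each fixed $\eps$ we have $\int_0^\eps M_{p,q}(r)\,dr/r\geq\tau_n/6-o(1)$, and \eqref{U} forces $\tau_n\to0$.

Finally, these discs accumulate at every point of $[-\frac12,\frac12]\times\{0\}$. For $\tau_n=1/n$, the local Goldilocks integral at such a point dominates a tail of
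\[
\tfrac16\sum4^{-n}\log(\eps_{n-1}/\eps_n)=\tfrac16\sum(\tau_n-\tau_{n-1}/4)=\infty.\qedhere
\]
\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section, and in Sections~\ref{sec:convex}--\ref{sec:nec}, $\Om$ is a bounded convex domain and caps are affine unless stated otherwise. After a translation,
\[
B_{R_0}(0)\subset\Om\subset B_{R_1}(0),\qquad\Lambda:=R_1/R_0 .
\]
Let $\mu$ be the Minkowski functional of $\Om$. Let $\Lc$ be the set of functions $\ell=\ip{\cdot}{\nu}+a$, with $\norm\nu=1$ and $a\in\Cb$, such that $\Real\ell>0$ on $\Om$. By the Hahn--Banach theorem, $\Om=\bigcap_{\ell\in\Lc}\{\Real\ell>0\}$, $\delta=\min_{\ell\in\Lc}\Real\ell$ on $\Om$, and the $r$-caps are the subsets of the sets $\cOm\cap\{|\ell|\leq r\}$ with $\ell\in\Lc$.

\begin{result}[Lempert \cite{L}; see {\cite[Chapter~11]{JP}}]\label{res:Lempert}
For $x,y\in\Om$ there are holomorphic maps $\varphi:\Delta\to\Om$ and $F:\Om\to\Delta$ with $F\circ\varphi=\mathrm{id}$ and $x,y\in\varphi(\Delta)$. The Kobayashi and Carath\'eodory distances coincide, and so do the corresponding metrics.
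\end{result}

Thus $(\Om,\KO)$ is a proper geodesic space, $\kO(z;\cdot)$ is a norm, and $\tanh\KO(x,\cdot)$ is continuous and plurisubharmonic. Taking convex combinations of analytic discs gives, for $0\leq s\leq1$,
\begin{equation}\label{eq:comb}
\KO\big((1-s)x+sy,\ (1-s)x'+sy'\big)\leq\max\{\KO(x,x'),\KO(y,y')\}.
\end{equation}
In particular, Kobayashi balls are convex.

\begin{result}[Graham \cite{G}]\label{res:Graham}
If $z\in\Om$ and $\kO(z;v)\leq1$, then $z+\frac12\Delta v\subset\Om$.
\end{result}

Since $\Real\ell>0$ on this disc for every $\ell\in\Lc$, we get
\begin{equation}\label{eq:double}
\kO(z;v)\leq1\ \Longrightarrow\ |\ell|\leq2|\ell(z)|\ \text{ on }z+\tfrac12\Delta v.
\end{equation}

Let $z\neq w$ be in $\Om$ and put $D=e^{2\KO(z,w)}-1$. The Schwarz lemma for $\ell:\Om\to\Hb$ gives
\begin{equation}\label{eq:harnack}
|\ell(w)-\ell(z)|\leq D\Real\ell(z)\quad(\ell\in\Lc),\qquad\text{so}\qquad\delta(w)\leq e^{2\KO(z,w)}\delta(z).
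\end{equation}
It follows that
\begin{equation}\label{eq:disc}
z+D^{-1}\Delta(w-z)\subset\Om,\qquad\kO(z;w-z)\leq D,\qquad\norm{w-z}\leq DM_\Om(\delta(z)).
\end{equation}
Consequently, a curve $\gamma$ that is $\lambda$-Lipschitz for $\KO$ is absolutely continuous, with $\kO(\gamma;\gamma')\leq2\lambda$ almost everywhere.

For $y\in\cOm$, the curve $t\mapsto(1-e^{-t})y$, $t\geq0$, satisfies $\delta\geq R_0e^{-t}$. It is therefore $\Lambda$-Lipschitz for $\KO$, and so
\begin{equation}\label{eq:growth}
\KO(0,z)\leq\Lambda\log\frac1{1-\mu(z)}\leq\Lambda\log\frac{R_1}{\delta(z)}.
\end{equation}

\begin{lemma}\label{lem:nodisc}
If $M_\Om(r)\not\to0$ as $r\to0$, then some nondegenerate affine disc is an $r$-cap for every $r>0$, and \eqref{P} fails.
\end{lemma}

\begin{proof}
There are $z_n\to\xi\in\partial\Om$ and $v_n\to v\neq0$ with $\kO(z_n;v_n)\leq1$. By Result~\ref{res:Graham}, $\xi+\frac12\overline\Delta v\subset\cOm$. Choose $\ell\in\Lc$ with $\ell(\xi)=0$. Then $\Real\ell\geq0$ on this disc, so $\ell$ vanishes on it. As $\ell(z_n)\to0$, we get $M_{\xi,\,\xi+v/2}(r)\geq\norm v$ for all $r>0$.
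\end{proof}

\section{A visibility condition}\label{sec:general}

In this section $\Om$ is any bounded domain. As in \cite{BZ1}, we integrate a bound on the Euclidean speed along the tails of an almost-geodesic. The new point is that a later portion of the curve supplies a chord that controls an earlier portion.

\begin{lemma}\label{lem:trap}
Suppose a system of caps satisfies \eqref{U}, and let $\lambda,b,c>0$. If $t_0$ is large enough, then the following holds. Every absolutely continuous $\sigma:[t_0,T]\to\Om$ such that $\kO(\sigma;\sigma')\leq\lambda$ a.e., and such that $\sigma([t,T])$ is an $e^{-bt}$-cap for each $t$, has diameter less than $c$.
\end{lemma}

\begin{proof}
Suppose $\diam\sigma\geq c$, and put $c'=c/(2d+2)$. Some point of $\sigma$ is at distance at least $c/2$ from $\sigma(t_0)$. So there are $t_0<t_1<\dots<t_{d+1}$ with $\sigma(t_j)-\sigma(t_{j-1})=c'u_j$ and $\norm{u_j}=1$. The $d+1$ vectors $u_j$ are linearly dependent, hence $|\ip{u_i}{u_j}|\geq1/d$ for some $i<j$.

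Put $p=\sigma(t_{j-1})$ and $q=\sigma(t_j)$. For $t\in[t_{i-1},t_i]$, the set $\{p,q,\sigma(t)\}$ is an $e^{-bt}$-cap. Therefore
\[
\frac{c'}d\leq\int_{t_{i-1}}^{t_i}|\ip{\sigma'(t)}{u_j}|\,dt\leq\lambda\int_{t_0}^\infty M_{p,q}(e^{-bt})\,dt=\frac\lambda b\int_0^{e^{-bt_0}}M_{p,q}(r)\,\frac{dr}r .
\]
Since $\norm{p-q}=c'$, this contradicts \eqref{U} when $t_0$ is large.
\end{proof}

The distance $d_\varrho$ is an analogue of the Floyd metric, and the tail estimate below is in the spirit of Karlsson's lemma for that metric \cite{K}. The localization follows \cite{CMS,BZ2}.

\begin{proof}[The proof of Theorem~\ref{thm:general}]
Suppose the conclusion fails. Then, for some $\lambda$ and $\kappa$, there are $(\lambda,\kappa)$-almost-geodesics $\sigma_n$, defined on compact intervals, whose diameters are bounded below and for which $\max\varrho\circ\sigma_n\to0$. A subsequence of their images converges in the Hausdorff distance to a nondegenerate continuum in $\partial\Om$. This continuum contains a point with a neighborhood $V$ as in the hypothesis. Passing to subarcs, we may assume that the $\sigma_n$ lie in $V$ and that their diameters are still bounded below.

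Translate the parameter so that $\varrho\circ\sigma_n$ attains its maximum $\eps_n$ at $0$. Then
\[
|t|/\lambda-\kappa\leq\KO(\sigma_n(0),\sigma_n(t))\leq2C+2\alpha\log\frac1{\varrho(\sigma_n(t))}.
\]
So $\varrho(\sigma_n(t))\leq Ce^{-2b|t|}$ with $b=1/(4\alpha\lambda)$. Taking the geometric mean with the bound $\eps_n$ gives $\varrho(\sigma_n(t))\leq C\sqrt{\eps_n}\,e^{-b|t|}$. By integration, the part of $\sigma_n$ after any time $t\geq0$ is an intrinsic $C\sqrt{\eps_n}\,e^{-bt}$-cap. The same is true of the reversed curve. After a shift of the parameter, Lemma~\ref{lem:trap} applies to both halves of $\sigma_n$. Thus $\diam\sigma_n\to0$, a contradiction.
\end{proof}

\section{Visibility in convex domains}\label{sec:convex}

For $x\in\Om$ put $h_x=\KO(x,\cdot)-\KO(x,0)$. Let $\mathcal H$ be the set of locally uniform limits of such functions. Each $h\in\mathcal H$ is $1$-Lipschitz and vanishes at $0$, and the sets
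\[
H_t:=\{h\leq-t\}
\]
are convex. The next proposition is a quantitative form of Nikolov's key lemma \cite[Lemma~3]{N}, which also combines the convexity of balls with harmonic measure.

\begin{proposition}\label{prop:horoball}
Put $A=60R_1$. For every $h\in\mathcal H$ and every real $t$, the closure of $H_t$ is an $Ae^{-t/\Lambda}$-cap.
\end{proposition}

\begin{proof}
Consider a closed square contained in $\Om$ and in a complex line. We claim that the value of $h$ at its center exceeds the maximum of $h$ on any one side by at most $2$. It suffices to treat $h=h_x$. The function $1-\tanh\KO(x,\cdot)$ is superharmonic on the square, and it lies between $e^{-2\KO(x,\cdot)}$ and $2e^{-2\KO(x,\cdot)}$. A side has harmonic measure $\frac14$ at the center. The claim follows since $\frac12\log8<2$.

Put $r=4e^{-(t-2)/\Lambda}$. As $2R_1r\leq Ae^{-t/\Lambda}$, it is enough to show that $H_t$ is a $2R_1r$-cap. The whole of $\cOm$ is a $2R_1$-cap, so we may assume that $r<1$ and $H_t\neq\emptyset$.

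Let $a,p,q\in H_t$ and suppose that $w:=a+i(q-p)$ lies in $\Om$. The segments $\frac12a+\frac12[p,q]\subset H_t$ and $\frac12w+\frac12[p,q]\subset\Om$ are opposite sides of a square in a complex line. Its center $z=\frac14(w+a+p+q)$ therefore satisfies $\KO(0,z)\geq-h(z)\geq t-2$. By \eqref{eq:growth},
\[
1-\tfrac r4\leq\mu(z)\leq\tfrac14\mu(w)+\tfrac34,
\]
so $\mu(w)\geq1-r$. Thus the convex set $S=H_t+i(H_t-H_t)$ is disjoint from $(1-r)\Om$.

Separating these two sets, we find a complex linear form $\phi$ with $\sup_\Om\Real\phi=1$ and $\Real\phi\geq1-r$ on $S$. For $a,p,q\in H_t$ this means that
\[
1-r\leq\Real\phi(a)<1\qquad\text{and}\qquad\Imag\phi(q-p)\leq r .
\]
Fix $a\in H_t$. Then $\ell=(1+i\Imag\phi(a)-\phi)/\norm\phi$ belongs to $\Lc$. Since $\norm\phi\geq1/R_1$, we have $|\ell|\leq2R_1r$ on $H_t$.
\end{proof}

\begin{lemma}\label{lem:reduce}
Suppose that $M_\Om(r)\to0$ as $r\to0$, and that the conclusion of Lemma~\ref{lem:trap} holds for affine caps with $\lambda=1$, $b=1/\Lambda$ and every $c>0$. Then $\Om$ is a weak visibility domain.
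\end{lemma}

\begin{proof}
Let $\sigma:[T_-,T_+]\to\Om$ be a $(1,\kappa)$-almost-geodesic from $x$ to $y$. As in \cite{O,NS}, we cut it at a balanced point. The function $h_x-h_y$ is nonpositive at $x$ and nonnegative at $y$, so after translating the parameter we may assume that it vanishes at $\sigma(0)$. We have
\[
\KO(x,\sigma(0))+\KO(\sigma(0),y)\leq T_+-T_-\leq\KO(x,0)+\KO(y,0)+\kappa,
\]
whence $h_y(\sigma(0))\leq\kappa/2$. For $t\geq0$ we also have $\KO(\sigma(t),y)\leq T_+-t\leq\KO(\sigma(0),y)+\kappa-t$. So $h_y(\sigma(t))\leq2\kappa-t$. By Proposition~\ref{prop:horoball}, $\sigma([t,T_+])$ is an $Ae^{(2\kappa-t)/\Lambda}$-cap.

Given $c>0$, the hypothesis now provides $t_*$, depending only on $\Om$, $\kappa$ and $c$, such that the part of $\sigma$ with $t\geq t_*$ has diameter less than $c/3$. By symmetry, so does the part with $t\leq-t_*$. The remaining part has Euclidean length at most $2t_*M_\Om(\max\delta\circ\sigma)$. This is less than $c/3$ if $\sigma$ avoids a sufficiently large compact set.
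\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:vis}(1)]
Weak visibility follows from Lemmas~\ref{lem:nodisc}, \ref{lem:trap} and~\ref{lem:reduce}.

Now let $\partial\Om$ be $C^{1,\alpha}$. By \eqref{eq:growth}, $\varrho=\delta^{\alpha/(1+\alpha)}$ is a gauge. For $z\in\Om$, choose a nearest boundary point $\xi_z$, with inner unit normal $\nu_z$, and put $\ell_z=\ip{\cdot-\xi_z}{\nu_z}\in\Lc$. Then $\ell_z(z)=\delta(z)$. We claim that
\begin{equation}\label{eq:gauss}
\KO(z,w)\leq1\ \Longrightarrow\ \max_{\cOm}|\ell_z-\ell_w|\leq C\varrho(z).
\end{equation}
We may assume that $\delta(z)$ is small. By \eqref{eq:harnack}, $|\ell_z(\xi_w)|\leq2e^2\delta(z)$. Let $e_1$ be any real unit tangent vector at $\xi_w$. By the regularity of $\partial\Om$, we have $\xi_w+se_1+Cs^{1+\alpha}\nu_w\in\cOm$ for small $s>0$, uniformly in $w$. Evaluating $\Real\ell_z\geq0$ at this point, with $s=\delta(z)^{1/(1+\alpha)}$, gives $-\Real\ip{e_1}{\nu_z}\leq C\varrho(z)$. Hence $\nu_z=\pm\nu_w+O(\varrho(z))$, and so $\ell_z=\pm\ell_w+O(\varrho(z))$ on $\cOm$. The minus sign is impossible because $\Real\ell_z(0)$ and $\Real\ell_w(0)$ are at least $R_0$. This proves \eqref{eq:gauss}.

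Cut any curve from $z$ to $w$ into pieces of Kobayashi length $1$ and a last, shorter piece. On each piece $\varrho$ varies by a bounded factor, by \eqref{eq:harnack}. Summing \eqref{eq:gauss}, we obtain
\[
\max_{\cOm}|\ell_z-\ell_w|\leq C\big(d_\varrho(z,w)+\varrho(w)\big)\qquad(z,w\in\Om).
\]
So every intrinsic $r$-cap is an affine $Cr$-cap. The intrinsic caps therefore satisfy \eqref{U}, and Theorem~\ref{thm:general} applies.
\end{proof}

\section{Wolff--Denjoy theorems}\label{sec:WD}

Under \eqref{P} the domain need not be a weak visibility domain, so we cannot work with geodesics between points of an orbit. We join such points instead by two arcs, each of which descends into the horoballs of a single function $h$. One of these arcs is essentially a straight segment, and it is controlled by the next lemma.

\begin{lemma}\label{lem:radial}
Let $h=\lim h_{x_j}$, where $x_j\to\partial\Om$. For $y\in\Om$ and $0<s\leq1$,
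\[
h((1-s)y)\leq\max\{h(y),\tfrac12\log s\}+1 .
\]
\end{lemma}

\begin{proof}
Define $\tau$ by $e^{2\tau}-1=1/(2s)$. Let $x=x_j$ with $j$ large, and let $w$ be the point at distance $\tau$ from $x$ on a geodesic from $x$ to $0$. Put $x'=(1-s)x+sw$. By \eqref{eq:disc}, $x+2\Delta(x'-x)\subset\Om$, so $\KO(x,x')\leq\operatorname{artanh}\frac12$. By \eqref{eq:comb},
\[
\KO(x',(1-s)y)\leq\max\{\KO(x,y),\ \KO(x,0)-\tau\}.
\]
Add these estimates, subtract $\KO(x,0)$, and let $j\to\infty$. The lemma follows because $-\tau\leq\frac12\log(2s)$ and $\operatorname{artanh}\frac12+\frac12\log2<1$.
\end{proof}

\begin{result}[Ca{\l}ka, {\cite[Theorem~5.6]{C}}]\label{res:Calka}
For a $1$-Lipschitz self-map of a proper metric space, either every orbit is bounded, or every orbit eventually leaves each bounded set.
\end{result}

\begin{proof}[The proof of Theorem~\ref{thm:WD}(1)]
By Lemma~\ref{lem:nodisc}, $M_\Om(r)\to0$. Put $z_n=f^n(0)$. The first step is classical; compare \cite{AR,Bu}.

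\medskip\noindent\textbf{Step 1: an invariant horofunction.}
Suppose $(z_n)$ is $\KO$-bounded. Then the nonempty sublevel sets of $\limsup_n\KO(\cdot,z_n)$ are compact, convex and $f$-invariant, and Brouwer's theorem gives a fixed point of $f$. So $z_n\to\partial\Om$ by Result~\ref{res:Calka}. By \eqref{eq:disc}, $\norm{f^n(z)-z_n}\to0$ locally uniformly in $z$. It thus suffices to prove that $(z_n)$ converges.

The maps $(1-1/j)f$ are $1$-Lipschitz, and by Brouwer's theorem they have fixed points $x_j$. Since $f$ has no fixed point, $x_j\to\partial\Om$. Along a subsequence, $h_{x_j}\to h\in\mathcal H$, and $h\circ f\leq h$. Taking limits of geodesics from a point $z$ to $x_j$, we obtain a geodesic ray from $z$ along which $h$ decreases at unit speed. In particular every $H_t$ is nonempty. Since $H_t$ is invariant, each cluster point of $(z_n)$ lies in $\overline{H_t}$ for all $t$.

\medskip\noindent\textbf{Step 2: descending curves.}
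Suppose that $p\neq q$ are cluster points of $(z_n)$, and put $u=(q-p)/\norm{q-p}$. By Proposition~\ref{prop:horoball},
\begin{equation}\label{eq:speed}
|\ip vu|\leq m(t)\,\kO(z;v)\quad\text{for }z\in H_t,\qquad m(t):=M_{p,q}(Ae^{-t/\Lambda}).
\end{equation}
By \eqref{P}, $m$ is integrable at $+\infty$. Call a curve $\gamma:[0,T]\to\Om$ \emph{descending} if it is $4\Lambda$-Lipschitz for $\KO$ and $h(\gamma(t))\leq4\Lambda-t$ for all $t$. If $\gamma$ is descending, then so is $f^n\circ\gamma$. Fix any $t_0>0$. Using \eqref{eq:disc} before time $t_0$ and \eqref{eq:speed} after it, we get
\[
|\ip{\gamma(T)-\gamma(0)}u|\leq e^{8\Lambda t_0}M_\Om(\delta(\gamma(0)))+8\Lambda\int_{t_0}^\infty m(t-4\Lambda)\,dt .
\]
Hence $\ip{\gamma(T)-\gamma(0)}u\to0$ as $\gamma(0)\to\partial\Om$, uniformly over all descending curves.

\medskip\noindent\textbf{Step 3: joining $0$ to $z_k$.}
Fix $k$ and put $T=\KO(0,z_k)$. We have $h(z_k)\leq0$. Following the ray of Step~1 from $z_k$ for time $T$ gives a descending curve $\gamma_1$. Its endpoint $y$ satisfies $h(y)\leq-T$ and $\KO(0,y)\leq2T$. So $\delta(y)\geq R_0e^{-4T}$ by \eqref{eq:harnack}.

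Let $\gamma_2(t)=(1-e^{-4t})y$ for $0\leq t\leq T_1:=T+\frac14\log(2\Lambda)$. Then $\norm{\gamma_2(T_1)-y}\leq\delta(y)/2$, so we can extend $\gamma_2$ to $y$ by a unit-speed geodesic of length less than $1$. The resulting curve is $4\Lambda$-Lipschitz. On its first part, Lemma~\ref{lem:radial} gives $h(\gamma_2(t))\leq1-\min\{T,2t\}$, and on its last part $h\leq1-T$. So throughout,
\[
h(\gamma_2(t))\leq2+\tfrac14\log(2\Lambda)-t\leq4\Lambda-t,
\]
and $\gamma_2$ is descending.

The descending curves $f^n\circ\gamma_1$ and $f^n\circ\gamma_2$ start at $z_{n+k}$ and $z_n$, and both end at $f^n(y)$. By Step~2, $\ip{z_{n+k}-z_n}u\to0$ as $n\to\infty$, uniformly in $k$. So $\ip{z_n}u$ converges. This is impossible since $\ip{q-p}u\neq0$, and therefore $(z_n)$ converges.

\medskip
Finally, let $\sigma:[0,\infty)\to\Om$ be a $(1,\kappa)$-almost-geodesic, and let $h$ be a limit of $h_{\sigma(T_j)}$ with $T_j\to\infty$. Then $h(\sigma(t))\leq C-t$. If $\sigma$ had cluster points $p\neq q$, they would lie in every $\overline{H_t}$, so \eqref{eq:speed} would hold. Then $\ip{\sigma'}u$ would be integrable, which is again a contradiction.
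\end{proof}

\section{Necessary conditions}\label{sec:nec}

Fix distinct $p,q\in\cOm$, with line $L$ and direction $u$. Write $m=(p+q)/2$, $a=\norm{q-p}/2$, $W=W_{p,q}$ and $\eta=\eta_{p,q}$. The function $W$ is nonnegative, nondecreasing and concave.

\begin{proof}[The proof of Theorems~\ref{thm:vis}(3) and~\ref{thm:WD}(3)]
Use unitary coordinates $(z,w)$ centered at $m$ in which $u=(1,0)$. Let $\norm{p-q}\geq c$ and $r\leq c/4$. Suppose that $\ell=a_0+a_1z+a_2w\in\Lc$ has modulus at most $r$ at $p$, $q$ and $Z\in\Om$. Then $|a_0|\leq r$ and $|a_1|\leq2r/c$, so $|a_2|\geq\frac12$. It follows that $\eta\leq Cr$, where $C$ depends only on $c$ and $\Om$.

If $\kO(Z;v)\leq1$, then by \eqref{eq:double} the disc $Z+\frac12\Delta v$ lies in $\Om\cap\{|w|\leq Cr\}$. On this disc $\Imag z$ ranges over an interval of length $|\ip vu|$. Thus
\[
M_{p,q}(r)\leq W_{p,q}(Cr)+W_{q,p}(Cr),\qquad\text{and}\qquad M_{p,q}(r)=0\ \text{ if }Cr<\eta .
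\]
Both implications follow.
\end{proof}

We return to arbitrary $d$. The plan is to build a holomorphic map into $L$ that drifts along the chord and stays very close to $\cOm$. Averaging it with a complex geodesic will move it into $\Om$.

Put $\theta=a/(8R_1)\leq\frac18$. We first observe that
\begin{equation}\label{eq:rect}
|x|\leq a/2,\quad0\leq y\leq\theta W(r)\quad\Longrightarrow\quad\dist\big(m+(x+iy)u,\ \cOm\big)\leq r .
\end{equation}
Indeed, choose $Z=m+zu+w\in\cOm$ with $w\perp u$, $\norm w\leq r$ and $\Imag z=W(r)$. Write $y=sW(r)$ with $0\leq s\leq\theta$. Then $x_1=(x-s\Real z)/(1-s)$ lies in $[-a,a]$. So $\cOm$ contains the point $sZ+(1-s)(m+x_1u)=m+(x+iy)u+sw$.

Define
\[
\Pi(\zeta)=\frac{R_0}4\Real\frac1{\zeta+2}\quad(\zeta\in\overline\Hb),\qquad r_k=\frac{R_0}{16}\,4^{-k},\qquad\omega_k=\theta W(r_k)\quad(k\geq0).
\]

\begin{lemma}\label{lem:G}
There are absolute constants $\gamma,C_0>0$ with the following property. For any real numbers $a_k$ with $|a_k|\leq\omega_k$, there is a holomorphic function $G$ on $\Hb$ such that $0\leq\Imag G\leq\theta\,W\circ\Pi$ and
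\begin{equation}\label{eq:G}
\Big|G(\zeta)-\gamma\sum_{k<j}a_k\Big|\leq C_0\sum_k|a_k|\,2^{-|k-j|}\qquad\text{for }2^j\leq|\zeta|\leq2^{j+1},\ j\in\mathbb Z.
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth function $\beta\not\equiv0$ supported in $(1,2)$, with $0\leq\beta\leq1$. Put
\[
g_+(\zeta)=\frac1\pi\int\beta(y)\Big(\frac i{\zeta-iy}+\frac1y\Big)dy,\qquad g_-(\zeta)=-\overline{g_+(\bar\zeta)},\qquad\gamma=\frac1\pi\int\frac{\beta(y)}y\,dy .
\]
These functions are bounded and continuous on $\overline\Hb$, with $|g_\pm(\zeta)|\leq C|\zeta|$ and $|g_\pm(\zeta)\mp\gamma|\leq C/|\zeta|$. Moreover, $\Imag g_\pm$ is the Poisson integral of $\beta(\pm y)$. Set
\[
G(\zeta)=\sum_k|a_k|\,g_{\operatorname{sign}a_k}(2^{-k}\zeta),
\]
omitting the terms with $a_k=0$. The series converges locally uniformly, $\Imag G\geq0$, and \eqref{eq:G} holds.

For the upper bound on $\Imag G$ we may assume that the sum is finite. If $2^k\leq|y|\leq2^{k+1}$, then $\Pi(iy)\geq r_k$, and so $\Imag G(iy)\leq|a_k|\leq\theta W(\Pi(iy))$. If $|y|\leq1$, then $\Imag G(iy)=0$. Since $W$ is concave and $\Pi$ is harmonic, $\Imag G-\theta\,W\circ\Pi$ is a bounded subharmonic function. It is nonpositive on the imaginary axis, hence on $\Hb$.
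\end{proof}

Put $\tau_0(a)=a/(2\gamma+6C_0)$. If all partial sums of $(a_k)$ lie in $[0,\tau_0(a)]$, then $|G|\leq a/2$ by \eqref{eq:G}. In that case \eqref{eq:rect} shows that $\chi:=m+Gu$ satisfies
\begin{equation}\label{eq:chi}
\chi(\Hb)\subset L,\qquad\dist(\chi(\zeta),\cOm)\leq\Pi(\zeta).
\end{equation}

\begin{lemma}\label{lem:discs}
Let $\chi:\Hb\to\Cb^d$ be holomorphic and satisfy \eqref{eq:chi}. Let $X\geq1$ satisfy $\eta(X+1)<R_0$. Then there are $s\in[0,2X^{-1/(2\Lambda)}]$ and holomorphic maps $\varphi,\psi:\Hb\to\Om$ with
\[
2\psi-\varphi=(1-s)\chi
\]
such that each $\Phi\in\{\varphi,\psi\}$ satisfies $\delta\circ\Phi\geq\Pi/2$ and
\begin{equation}\label{eq:efficient}
\KO(0,\Phi(e^{2t}))\geq t\qquad\text{for }0\leq t\leq\tfrac12\log X .
\end{equation}
On this interval, $t\mapsto\Phi(e^{2t})$ is a $(1,\kappa_0)$-almost-geodesic, where $\kappa_0=\Lambda\log(24\Lambda)$.
\end{lemma}

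\begin{proof}
Let $s$ decrease from $1$ to $0$, and follow the point $(1-s)\chi(X)$, which starts at $0$. Either it reaches $\partial\Om$, and its Kobayashi distance from $0$ tends to infinity on the way, or it ends at a point of $L\cap\Om$. In the latter case \eqref{eq:harnack} gives $e^{2\KO(0,\chi(X))}\geq R_0/\eta>X+1$. So for some $s\in[0,1]$ the point $x=(1-s)\chi(X)$ lies in $\Om$ and satisfies
\[
\KO(0,x)=\tfrac12\log(X+1).
\]
We have $\mu(\chi(X))\leq1+1/(4X)$ by \eqref{eq:chi}, and $\mu(x)\geq1-X^{-1/(2\Lambda)}$ by \eqref{eq:growth}. These give the bound on $s$.

By Result~\ref{res:Lempert}, there is a holomorphic $\varphi_0:\Hb\to\Om$ with $\varphi_0(1)=0$ and $\varphi_0(X+1)=x$. Put $\varphi(\zeta)=\varphi_0(\zeta+1)$. By \eqref{eq:harnack},
\[
\delta(\varphi(\zeta))\geq R_0e^{-2K_{\Hb}(1,\zeta+1)}\geq R_0\,\frac{1+\Real\zeta}{|\zeta+2|^2}\geq2\Pi(\zeta).
\]
The point $(1-s)\chi(\zeta)$ is within $\Pi(\zeta)$ of $\cOm$. By convexity, $\psi:=\frac12(\varphi+(1-s)\chi)$ therefore maps $\Hb$ into $\Om$, with $\delta\circ\psi\geq\Pi/2$.

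Both maps send $X$ to $x$, so \eqref{eq:efficient} follows from the triangle inequality. Since $\Pi(1)=R_0/12$, \eqref{eq:growth} gives $\KO(0,\Phi(1))\leq\kappa_0$. The curve $t\mapsto\Phi(e^{2t})$ has Kobayashi speed at most $1$. For $t'<t$ we thus have $\KO(\Phi(e^{2t'}),\Phi(e^{2t}))\geq t-(\kappa_0+t')$, which proves the last assertion.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:vis}(2)]
Suppose \eqref{U'} fails for some $c$. Comparing the integrals with sums, we find $c_1>0$ with the following property. For arbitrarily large $n$, there are $p,q$ with $\norm{p-q}\geq c$ and an integer $n'\geq n$ such that
\[
r_{n'}>\eta\qquad\text{and}\qquad\sum_{k=n}^{n'}\omega_k\geq c_1 .
\]
Put $\tau=\min\{c_1,\tau_0(c/2)\}$. Choose $a_k\in[0,\omega_k]$, vanishing for $k\notin[n,n']$, with sum $\tau$. Let $G$ and $\chi$ be as above, and put $Y=2^{\lfloor n/2\rfloor}$ and $X=2^{\lceil3n'/2\rceil}$. Then $\eta(X+1)<R_0$, and \eqref{eq:G} gives
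\[
G(X)-G(Y)=\gamma\tau+O(2^{-n/2}).
\]
Apply Lemma~\ref{lem:discs}. For large $n$, one of the two maps $\Phi$ satisfies $\norm{\Phi(X)-\Phi(Y)}\geq\gamma\tau/6$. By \eqref{eq:efficient}, the arc $\Phi([Y,X])$ stays at Kobayashi distance at least $\frac12\log Y$ from $0$. So there are $(1,\kappa_0)$-almost-geodesics of diameter at least $\gamma\tau/6$ outside every compact set.
\end{proof}

In the next proof, the self-map is obtained by composing an analytic disc with a scalar holomorphic function, as proposed in \cite[Section~4]{BO2}.

\begin{proof}[The proof of Theorem~\ref{thm:WD}(2)]
Suppose \eqref{P'} fails for $p,q$. Then $\eta=0$ and $\sum\omega_k=\infty$. Hence we can choose $a_k\to0$, with $|a_k|\leq\omega_k$, whose partial sums lie in $[0,\tau_0(a)]$ and take both extreme values infinitely often. By \eqref{eq:G}, the sequence $\chi(2^j)$ has no limit.

Let $X\to\infty$ in Lemma~\ref{lem:discs}. Montel's theorem gives holomorphic maps $\varphi,\psi:\Hb\to\Om$ with $2\psi-\varphi=\chi$, both satisfying \eqref{eq:efficient} for all $t\geq0$. One of them, which we call $\Phi$, has no limit at $\infty$ along the real axis.

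By Result~\ref{res:Lempert} and \eqref{eq:efficient}, there are holomorphic functions $F_n:\Om\to\Hb$ with $F_n(0)=1$ such that $Y_n:=F_n(\Phi(n))$ is real and $Y_n\geq n$. The Schwarz--Pick lemma for $g_n=F_n\circ\Phi$ gives
\[
\frac{\Real g_n(\zeta)}n\geq\frac{Y_n\Real g_n(\zeta)}{|g_n(\zeta)+Y_n|^2}\geq\frac{n\Real\zeta}{|\zeta+n|^2}.
\]
A subsequential limit $F:\Om\to\Hb$ therefore satisfies $\Real F(\Phi(\zeta))\geq\Real\zeta$.

Define $f=\Phi\circ(2F):\Om\to\Om$. Then $\Real F\circ f\geq2\Real F$, so $f$ has no fixed point. With $S=2F\circ\Phi:\Hb\to\Hb$, we have $f^n\circ\Phi=\Phi\circ S^n$. Let $I$ be the segment from $1$ to $S(1)$. The arcs $S^n(I)$ form a path along which $\Real\zeta\to\infty$. If $f^n$ converged locally uniformly to a point, then $\Phi$ would have a limit along this path. By Lindel\"of's theorem, $\Phi$ would then have a limit along the real axis, which is false.
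\end{proof}

\section{Weak visibility without visibility}\label{sec:weak}

\begin{proof}[The proof of Theorem~\ref{thm:weak}(1)]
Let $(x_n)$ be a dense sequence in $(0,10)$, and let $\eps_n>0$, with $\sum\eps_n\leq1$, be chosen below. Put $g(x)=\sum\eps_n\max\{|x|-x_n,0\}$ and
\[
\Om=\{(z,w)\in B_{10}(0):\Real w>g(\Real z)+g(\Imag z)\}.
\]
The function $g$ is strictly convex on $[-10,10]$. So $z$ is constant on every segment in $\partial\Om$, and the complex line through such a segment meets $\Om$. Thus $\Om$ is $\Cb$-strictly convex, and it is a weak visibility domain.

Suppose $\eps_1,\dots,\eps_N$ have been chosen, and let $g_N$ be the corresponding partial sum. Put $\rho(x)=\min_{n\leq N}\min\{|x-x_n|,x_n,1\}$, and solve
\[
x'=2\rho(x)+e^{-t},\qquad x(N)=0 .
\]
The solution reaches $1$ at a finite time $T_N$. Otherwise it would increase to some $x_n$, and for large $t$ we would have $(e^{2t}(x_n-x))'=-e^t$, which is impossible since $x<x_n$. We require the later $\eps_n$ to be so small that $g-g_N\leq e^{-T_N}/4$ on $[-10,10]$.

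Let $\sigma_N(t)=(x(t),g_N(x(t))+e^{-t})$ for $t\in[N,T_N]$. The function $g_N(\Real z)+g_N(\Imag z)$ is affine on the disc $|z-x|<\rho(x)$. Hence $\Real w-g(\Real z)-g(\Imag z)$ lies in $[e^{-t}/2,e^{-t}]$ at $\sigma_N(t)$ and, for almost every $t$, on the disc $\sigma_N(t)+\rho(x)\Delta\,(1,g_N'(x))$. So this disc lies in $\Om$, and $\delta(\sigma_N(t))$ is comparable to $e^{-t}$ with absolute constants. Since
\[
\sigma_N'=2\rho(x)\,(1,g_N'(x))+O(e^{-t}),
\]
the Kobayashi speed of $\sigma_N$ is bounded by an absolute constant. By \eqref{eq:harnack}, $\KO(\sigma_N(s),\sigma_N(t))\geq\frac12|s-t|-C$. The $\sigma_N$ are therefore almost-geodesics with constants independent of $N$. They have diameter at least $1$ and lie in $\{\delta\leq e^{-N}\}$, so $\Om$ is not a visibility domain.
\end{proof}

In the second example, a curve can slide along a boundary segment only while it remains near the wide end of a thin, shrinking sector. Almost-geodesics with large $\lambda$ can keep up with that end, but geodesics cannot.

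\begin{proof}[The proof of Theorem~\ref{thm:weak}(2)]
For $s\geq3$, let $E_s\subset\Cb^2$ be the compact convex set defined by
\[
|\Real z_1|\leq1,\qquad0\leq\Real z_2\leq\frac1s,\qquad|\Imag z_2|\leq\frac{\Real z_2}{96s},\qquad|\Imag z_1|\leq\frac{\Real z_2}{\log s}.
\]
These sets decrease to $[-1,1]\times\{0\}$. On $\Cb^3$ put
\[
F(z)=(\Imag z_3)^2+\sum_{k\geq3}e^{-k}\dist\big((z_1,z_2),E_k\big)^2,\qquad P(z)=(4-\norm z^2)\Real z_3,
\]
and let $\Om=\{z\in B_2(0):F^2<P\}$.

The function $F$ is convex and $C^{1,1}$, and $\sqrt P$ is concave on the half-ball $B_2(0)\cap\{\Real z_3>0\}$. So $\Om$ is convex. At a boundary point where $F>0$, the convex function $F-\sqrt P$ is a $C^{1,1}$ local defining function. At a boundary point where $F=0$, exactly one factor of $P$ vanishes, and $F^2-P$ is a local defining function. Thus $\partial\Om$ is $C^{1,1}$. With $(0,0,1)$ as base point we may take $R_0=\frac12$ and $R_1=3$, so that $\Lambda=6$.

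\medskip\noindent\textbf{Step 1: $\Om$ is not a visibility domain.}
For large $t$, put
\[
\sigma(t)=\Big(\tfrac12\sin\log\log t,\ \frac1{2t},\ e^{-t}\Big).
\]
Consider the polydisc with center $\sigma(t)$ and radii $c/(t\log t)$, $c/t^2$ and $e^{-t}/2$, where $c>0$ is a small constant. It projects into $E_t$, so $F\leq Ce^{-t}$ on it, and hence it lies in $\Om$. Thus $\sigma$ has bounded Kobayashi speed. Since $z_3$ maps $\Om$ into $\Hb$, we have $\KO(\sigma(s),\sigma(t))\geq|s-t|/2$. So $\sigma$ is an almost-geodesic. It tends to $\partial\Om$, and all its tails have diameter at least $1$.

\medskip\noindent\textbf{Step 2: long caps.}
Fix $c>0$; from now on, constants may depend on $c$. Let $z$ belong to a convex $r$-cap of diameter at least $c/2$. Choose $z'$ in the cap with $\norm{z-z'}\geq c/4$, and let $m=(z+z')/2$. The convexity of $F$ and the Cauchy--Schwarz inequality give
\[
F(m)^2\leq\big(4-\norm m^2-\tfrac14\norm{z-z'}^2\big)\Real m_3 .
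\]
The function $P-F^2$ is Lipschitz and vanishes on $\partial\Om$, so it is at most $Cr$ at $m$. Hence $\Real z_3\leq2\Real m_3\leq Cr$, and therefore $F(z)\leq C\sqrt r$. For $r=2e^{-4s}$, the term $k=\lceil s\rceil$ in $F$ now shows that
\begin{equation}\label{eq:long}
\dist\big((z_1,z_2),E_s\big)+|z_3|\leq Ce^{-s/2}.
\end{equation}
In particular, no nondegenerate disc is an $r$-cap for all $r$. So $M_\Om(r)\to0$ by Lemma~\ref{lem:nodisc}.

\medskip\noindent\textbf{Step 3: $\Om$ is a weak visibility domain.}
We verify the remaining hypothesis of Lemma~\ref{lem:reduce}. Let $\sigma:[t_0,T]\to\Om$ have Kobayashi speed at most $1$, let each $\sigma([t,T])$ be an $e^{-t/6}$-cap, and suppose that $\diam\sigma\geq c$. Choose $t_1$ with $\diam\sigma([t_1,T])=c/2$. Then $\diam\sigma([t_0,t_1])\geq c/2$.

For $t\leq t_1$, put $s=t/24$. By \eqref{eq:double} and Step~2, the estimate \eqref{eq:long} holds at $\sigma(t)$ and, for almost every $t$, on the disc $\sigma(t)+\frac12\Delta\sigma'(t)$. Put $x=\Real\sigma_2$. Adding the inequalities that define $E_s$ at opposite points of this disc, we get
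\[
|\sigma_2'|\leq\frac x{2t}+Ce^{-t/48},\qquad|\sigma_1'|\leq\frac{2x}{\log(t/24)}+Ce^{-t/48}.
\]
The first inequality gives $(\sqrt t\,x)'\geq-C\sqrt t\,e^{-t/48}$. Also $x(t_1)\leq C/t_1$ by \eqref{eq:long}. Integrating from $t$ to $t_1$, we obtain
\[
x(t)\leq\frac C{\sqrt{t\,t_1}}+Ce^{-t/48}.
\]
The second inequality then yields $\int_{t_0}^{t_1}|\sigma_1'|\,dt\leq C/\log t_0$. Moreover $|\sigma_2|+|\sigma_3|\leq C/t_0$ on $[t_0,t_1]$, by \eqref{eq:long}. For large $t_0$ this contradicts $\diam\sigma([t_0,t_1])\geq c/2$.
\end{proof}

\end{document}
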